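\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\def\ep{\varepsilon}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Sd{{\mathbb S^{d-1}}}
\def\pa{\partial}
\def\ch{{\rm ch}}
\def\cB{\mathcal B}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Sharp moduli of stability for time-dependent inverse transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to constant factors, how accurately the scattering kernel of a time-dependent linear transport equation can be recovered when the absorption is unknown and the albedo operator is measured with an error $\ep$. On the class for which Bal and Jollivet proved H\"older estimates, the answer is $\ep\log^2(1/\ep)$ in every dimension $d\ge2$. If the kernel is bounded in $L^q$, $q>1$, in the outgoing direction, the answer becomes $\ep\log(1/\ep)$ along individual chords and $\ep$ in $L^1$. The last estimate requires no smoothness of the coefficients.
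\end{abstract}

\section{Introduction}

In inverse transport, particles are sent into a bounded domain and recorded when they leave it. The map from the incoming to the outgoing flux is the albedo operator $A$. From it one wishes to recover the absorption $\sigma(x)$ and the kernel $k(x,v',v)$ that governs scattering at $x$ from the direction $v'$ into the direction $v$. We consider measurements that are resolved in time, position and direction, and we denote by $\ep$ the error on $A$ as an operator between $L^1$ spaces.

Uniqueness is due to Choulli and Stefanov [CS1, CS2], who separated the ballistic and single scattering parts of $A$ from the rest. Stability for $\sigma$ was studied by Wang [W] in the stationary case and by Cipolatti, Motta and Roberty [CMR] in the time-dependent case. Bal and Jollivet proved stability for both coefficients, in [BJ1] for stationary and in [BJ2] for time-dependent measurements; see also the review [B1]. If $\sigma$ is bounded in $H^m$, $m>d/2$, and the total scattering rate is bounded, their estimate for $k$ is $O(\ep^\kappa)$ for every $\kappa<(2m-d)/(2m+1)$. To our knowledge, this is the best bound available on that class.

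Later work went in other directions. When $\sigma$ depends on the velocity, the coefficients are determined only up to a gauge (Stefanov and Tamasan [ST]). McDowall, Stefanov and Tamasan [MST] proved Lipschitz stability of the gauge class for the stationary problem with measurable coefficients. Their estimate involves a change of gauge, so it does not compare the two kernels themselves. Wasserstein errors are treated in [BJ3]. Lipschitz estimates from experiments with a positive initial state inside the domain are given by Machida and Yamamoto [MY]. Recent instability estimates of Dematt\`e et al.\ [DFRV] and of Bal [B2] describe the loss of information caused by optical thickness, angular diffusion or angular averaging.

The present paper finds the exact order in $\ep$ of the error on $k$, in both of the norms used in [BJ2]. Under the hypotheses of [BJ2] this order is $\ep\log^2(1/\ep)$. Thus every H\"older exponent below one is attained, however close $m$ is to $d/2$, and Lipschitz stability is false, however large $m$ is. We also find the exact order when $k$ has any higher integrability in the outgoing direction, and when $\sigma$ is merely bounded. Finally, we show that the exponent obtained in [BJ2] for $\sigma$ is optimal.

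The estimates for $k$ in [BJ1, BJ2] pass through a pointwise bound on the error in $\sigma$, and this costs a power of $\ep$. However, only the integrals of $\sigma$ over half-lines are needed, and we estimate these directly by the integrals over full lines. The two are related by a pair of Hilbert transforms, each of which may cost one logarithm. The main construction of the paper shows that both logarithms can be lost on a set of points of fixed positive measure.

Section 2 sets up the forward problem. The results are stated in section 3. Theorem 3.1 is a two-sided form of [BJ2, Theorem 3.1], and Theorem 3.2, our main result, gives the moduli of stability. They rest on a decomposition of the albedo operator, proved in section 4, and on upper and lower bounds for half-line integrals, proved in sections 5 and 6. The theorems are deduced in section 7.

\section{The forward problem}

\subsection{The transport equation and the albedo operator}

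Let $X\subset\R^d$, $d\ge2$, be bounded, open and convex, with $C^1$ boundary, outer normal $\nu$ and diameter $L$. The sets $\Gamma_\pm=\{(x,v)\in\pa X\times\Sd:\pm\nu(x)\cdot v>0\}$ carry the measure $d\xi=|\nu(x)\cdot v|\,dS(x)dv$. Put $\tau_\pm(x,v)=\inf\{s>0:x\pm sv\notin X\}$. For integrable $F$ one has [CS2, Lemma 2.1]
\begin{equation}\label{santalo}
\int_{X\times\Sd}F\,dxdv=\int_{\Gamma_\mp}\int_0^{\tau_\pm(x,v)}F(x\pm sv,v)\,ds\,d\xi(x,v).
\end{equation}

A pair of nonnegative measurable functions $\sigma(x,v)$, $k(x,v',v)$ is \emph{admissible} if $\sigma$ and $\sigma_p(x,v')=\int_{\Sd}k(x,v',v)dv$ are bounded. We work with Borel representatives for which the bounds hold everywhere. Given $T>\eta>0$ and $\phi\in L^1((0,\eta)\times\Gamma_-,dtd\xi)$, extended by zero in time, consider
\begin{equation}\label{transport}
\pa_tu+v\cdot\nabla_xu+\sigma u=\int_{\Sd}k(x,v',v)u(t,x,v')dv',\qquad u|_{t=0}=0,\quad u|_{\Gamma_-}=\phi .
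\end{equation}
This problem is well posed in $L^1$, and the albedo operator $A\phi=u|_{(0,T)\times\Gamma_+}$ is bounded from $L^1((0,\eta)\times\Gamma_-,dtd\xi)$ to $L^1((0,T)\times\Gamma_+,dtd\xi)$; see [DL] and [BJ2, section 2]. The operator norm between these spaces is written $\|\cdot\|_{\eta,T}$.

Iterating Duhamel's formula gives $u=\sum_{n\ge0}u_n$, where the $u_n$ vanish for $t\le0$ and
\begin{equation}\label{collision}
\begin{aligned}
(\pa_t+v\cdot\nabla_x+\sigma)u_0&=0,&u_0|_{\Gamma_-}&=\phi,\\
(\pa_t+v\cdot\nabla_x+\sigma)u_n&=Q_n:=\int_{\Sd}k(x,v',v)u_{n-1}(t,x,v')dv',\quad&u_n|_{\Gamma_-}&=0 .
\end{aligned}
\end{equation}
The $L^1$ norms of $u_n(t)$, $t\le T$, and of the trace of $u_n$ on $(0,T)\times\Gamma_+$ are at most $\|\phi\|_{L^1}(T\|\sigma_p\|_\infty)^n/n!$. Hence $A\phi$ is the sum of these traces.

\subsection{Chords and ray transforms}

We identify $z=(x',v')\in\Gamma_-$ with the oriented chord of $X$ that it generates. For a function $g(x,v',v)$, set
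\[
[g]_z=\int_0^{\tau_+(z)}\!\!\int_{\Sd}|g(x'+sv',v',v)|\,dvds,\qquad
\|g\|_\ch=\esssup_{z\in\Gamma_-}\,[g]_z .
\]
By \eqref{santalo}, the norm of $g$ in $L^1(X\times\Sd\times\Sd)$ satisfies
\begin{equation}\label{norms}
\|g\|_1=\int_{\Gamma_-}[g]_z\,d\xi(z)\le\xi(\Gamma_-)\|g\|_\ch .
\end{equation}
If $g$ is continuous, then $[g]_z$ is lower semicontinuous in $z$ by Fatou's lemma. In that case $[g]_z\le\|g\|_\ch$ for every $z$.

With $a_\pm(x,v)=\int_0^{\tau_\pm(x,v)}\sigma(x\pm sv,v)ds$, define
\[
E(x,v)=e^{-a_-(x,v)-a_+(x,v)},\qquad h(x,v',v)=e^{-a_-(x,v')-a_+(x,v)}k(x,v',v).
\]
The function $E$ is constant along chords, and we also write it $E(z)$. Objects attached to a second pair $(\tilde\sigma,\tilde k)$ carry a tilde.

Functions on $X$ are extended by zero to $\R^d$. The half-line, X-ray and broken ray transforms of $f=f(x)$ are
\begin{gather*}
Df(x,v)=\int_0^\infty f(x+sv)ds,\qquad Pf(x,v)=Df(x,v)+Df(x,-v),\\
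\cB f(x,v',v)=Df(x,-v')+Df(x,v).
\end{gather*}
If $\sigma=\sigma(x)$, then $E=e^{-P\sigma}$ and $h=e^{-\cB\sigma}k$. The letters $c,C$ denote positive constants that may change from line to line.

\section{Stability results for the inverse problem}

\subsection{Recall of known estimates}

Let $T>2L$, $m>d/2$ and $\ep=\|A-\tilde A\|_{\eta,T}\le1$. Suppose that both pairs of coefficients are continuous and bounded, and that both satisfy $\sigma=\sigma(x)$, $\|\sigma\|_{H^m(X)}\le M$ and $\sigma_p\le M$. Then [BJ2, Theorem 3.2] gives
\begin{align}
\|\sigma-\tilde\sigma\|_{H^s(X)}&\le C\ep^{\frac{2(m-s)}{2m+1}},&&-\tfrac12\le s<m,\label{oldsigma}\\
\|k-\tilde k\|_\ch+\|k-\tilde k\|_1&\le C\ep^\kappa,&&0<\kappa<\tfrac{2m-d}{2m+1}.\label{oldk}
\end{align}

\subsection{Decomposition of the albedo operator}

We write the decomposition of [CS1] in terms of measures, which avoids any estimate on the multiple scattering kernel. Fix $z=(x_0,v_0)\in\Gamma_-$. A path with $n$ collisions is a list $(s_0,v_1,s_1,\dots,s_{n-1},v_n)$ with $v_j\in\Sd$ and $0<s_j<\tau_+(x_j,v_j)$, where $x_{j+1}=x_j+s_jv_j$. Complete it by $s_n=\tau_+(x_n,v_n)$ and $x_{n+1}=x_n+s_nv_n$. Its exit datum is $(s_0+\dots+s_n,x_{n+1},v_n)$ and its weight is
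\[
W_n=\prod_{j=0}^ne^{-\int_0^{s_j}\sigma(x_j+sv_j,v_j)ds}\prod_{j=1}^nk(x_j,v_{j-1},v_j).
\]
Let $\mu_n^z$ be the image of $W_n\,ds_0dv_1\cdots ds_{n-1}dv_n$ under the exit map, restricted to
\[
\mathcal Z=[0,T)\times\pa X\times\Sd .
\]
For $n=0$ there is a single path, of weight $E(z)$. Writing $\|\cdot\|$ for the total variation norm, we have $\|\mu_n^z\|\le(T\|\sigma_p\|_\infty)^n/n!$.

\begin{proposition}\label{p:dec}
For any two admissible pairs,
\[
\|A-\tilde A\|_{\eta,T}=\esssup_{z\in\Gamma_-}\Big(\|\mu_0^z-\tilde\mu_0^z\|+\|\mu_1^z-\tilde\mu_1^z\|+\Big\|\sum_{n\ge2}(\mu_n^z-\tilde\mu_n^z)\Big\|\Big).
\]
The first term equals $|E-\tilde E|(z)$ if $T>L$. The second equals $[h-\tilde h]_z$ if $T\ge2L$.
\end{proposition}

\subsection{First stability result}

\begin{theorem}\label{t:two}
Let $T\ge2L$, and consider two admissible pairs with $\sigma,\tilde\sigma,\sigma_p,\tilde\sigma_p\le M$. Put
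\[
\Delta=\esssup_{z\in\Gamma_-}\big(|E-\tilde E|(z)+[h-\tilde h]_z\big).
\]
Then, with $C$ depending only on $L$, $T$ and $M$,
\begin{equation}\label{twosided}
\Delta\le\|A-\tilde A\|_{\eta,T}\le C\Delta .
\end{equation}
\end{theorem}

Separate bounds on the two terms of $\Delta$ are of a known type; see [BJ2, B1], and [MST] for measurable coefficients in the stationary case. For $T\ge2L$, the first inequality in \eqref{twosided} yields the estimates of [BJ2, Theorem 3.1] by the triangle inequality. The second shows that multiple scattering cannot improve the order of stability. It is the basis of our lower bounds.

\subsection{Second stability result}

From here on the absorption depends on $x$ only. Let $Y$ be either $L^\infty(X)$ or a \emph{regular} space, by which we mean $C^\alpha(\bar X)$ with $\alpha>0$ or $H^m(X)$ with $m>d/2$. For $M>0$ and $1\le q\le\infty$, let $\mathcal M(Y,q)$ be the set of admissible pairs such that
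\[
\|\sigma\|_Y\le M,\qquad \|k(x,v',\cdot)\|_{L^q(\Sd)}\le M\quad\text{for a.e. }(x,v').
\]
The class of section 3.1 consists of the bounded continuous elements of $\mathcal M(H^m,1)$. The moduli of stability are
\[
\Omega_1(\ep)=\sup\|k-\tilde k\|_1,\qquad \Omega_\ch(\ep)=\sup\|k-\tilde k\|_\ch,
\]
where the suprema run over all $(\sigma,k),(\tilde\sigma,\tilde k)\in\mathcal M(Y,q)$ with $\|A-\tilde A\|_{\eta,T}\le\ep$.

\begin{theorem}\label{t:main}
Let $d\ge2$ and $T\ge2L$. There are $c,C,\ep_0>0$, depending only on $X,T,M,Y,q$, such that for $0<\ep\le\ep_0$ each modulus lies between $c$ and $C$ times its entry in the following table:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{ll|c|c}
&&\Omega_1(\ep)&\Omega_\ch(\ep)\\\hline
Y\text{ regular},&q=1&\ep\log^2(1/\ep)&\ep\log^2(1/\ep)\\
Y\text{ regular},&1<q\le\infty&\ep&\ep\log(1/\ep)\\
Y=L^\infty,&1<q\le\infty&\ep&1\\
Y=L^\infty,&q=1&1&1
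\end{array}
\]
All the lower bounds are realized by coefficients that are smooth up to the boundary and satisfy $\sigma_p\le\sigma$, $\tilde\sigma_p\le\tilde\sigma$.
\end{theorem}

The first row is therefore the optimal form of \eqref{oldk} on the very class considered in [BJ2]. An entry $1$ means that no uniform stability estimate exists. The theorem is derived from the next two propositions.

\begin{proposition}\label{p:upper}
Let $f\in L^\infty(X)$ and $1<p<\infty$. Then
\begin{equation}\label{Lp}
\|Df\|_{L^p(X\times\Sd)}\le C(X,p)\|Pf\|_\infty .
\end{equation}
Assume moreover that $\|f\|_{C^\alpha(\bar X)}\le M$ for some $0<\alpha<1$ and that $\|Pf\|_\infty\le\ep\le\frac12$. Then for all $(x,v)\in X\times\Sd$ and $(x',v')\in\Gamma_-$,
\begin{align}
|Df(x,v)|&\le C\ep\log^2(1/\ep),\label{point}\\
\|Df(x,\cdot)\|_{L^p(\Sd)}&\le C\ep\log(1/\ep),\label{fan}\\
\int_0^{\tau_+(x',v')}|Df(x'+sv',-v')|\,ds&\le C\ep\log(1/\ep),\label{chord}
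\end{align}
where $C=C(X,M,\alpha,p)$.
\end{proposition}

\begin{proposition}\label{p:lower}
For every large integer $N$ there are real functions $F_1,F_2,F_3\in C_c^\infty(B(0,4))$ with $\|PF_j\|_\infty\le C$ such that, for all $n\ge1$:
\begin{itemize}
\item[i.] $\|F_1\|_\infty\le CN$, $\|F_1\|_{C^n}\le e^{C_nN}$, and $DF_1(te_1,e_1)=N$ for $|t|\le\frac12$;
\item[ii.] $\|F_2\|_{C^n}\le e^{C_nN}$ and $\int_{B(0,1)}\max_v|DF_2(x,v)|\,dx\ge cN^2$;
\item[iii.] $\|F_3\|_\infty\le CN$ and $\int_{B(0,1)}\max_v|DF_3(x,v)|\,dx\ge cN$.
\end{itemize}
Here $c$ and $C$ depend only on $d$, and $C_n$ only on $d$ and $n$.
\end{proposition}

Unlike \eqref{oldk}, the estimate \eqref{oldsigma} leaves no room for improvement.

\begin{theorem}\label{t:sigma}
Let $m>d/2$, $-\frac12\le s<m$ and $T>L$. For all small $\ep>0$ there are smooth pairs $(\sigma,0),(\tilde\sigma,0)\in\mathcal M(H^m,1)$ such that
\[
\|A-\tilde A\|_{\eta,T}\le\ep,\qquad\|\sigma-\tilde\sigma\|_{H^s(X)}\ge c\,\ep^{\frac{2(m-s)}{2m+1}} .
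\]
\end{theorem}

\begin{remark}
The condition $T\ge2L$ in Theorems \ref{t:two} and \ref{t:main} cannot be relaxed. If $T<2L$, choose $(x_*,v_*)\in X\times\Sd$ with $2\tau_-(x_*,v_*)>T$, and let $k$ be supported close to $(x_*,v_*,-v_*)$. Particles that scatter once then exit after time $T$, and none scatters twice. So $(\sigma,k)$ and $(\sigma,0)$ have the same albedo operator.
\end{remark}

\begin{remark}\label{r:recip}
The bound $\|k-\tilde k\|_1\le C\|A-\tilde A\|_{\eta,T}$ also holds on $\mathcal M(L^\infty,1)$ whenever one of the kernels satisfies the reciprocity relation $\tilde k(x,v',v)=\tilde k(x,-v,-v')$. This is shown in section 7.
\end{remark}

\section{Proof of Proposition \ref{p:dec}}

Put $\mu^z=\sum_n\mu_n^z$. Let $\psi$ be a bounded Borel function on $\mathcal Z$, extended by zero for $t\ge T$. We claim that
\begin{equation}\label{duality}
\int_0^T\!\!\int_{\Gamma_+}\psi\,A\phi\,d\xi dt=\int_0^\eta\!\!\int_{\Gamma_-}\phi(t',z)\int_{\mathcal Z}\psi(t'+t,x,v)\,d\mu^z(t,x,v)\,d\xi(z)dt'.
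\end{equation}
We may assume $\phi,\psi\ge0$. Write $e(x,v,s)=\exp(-\int_0^s\sigma(x+rv,v)dr)$. Integrating \eqref{collision} along characteristics and using \eqref{santalo}, we find for $n\ge1$ and $F\ge0$
\begin{align*}
\int_{\R\times\Gamma_+}\psi u_n\,dtd\xi&=\int Q_n(t,x,v)\,e(x,v,\tau_+)\,\psi(t+\tau_+,x+\tau_+v,v)\,dtdxdv,\\
\int Fu_n\,dtdxdv&=\int Q_n(t,x,v)\int_0^{\tau_+}e(x,v,s)F(t+s,x+sv,v)\,ds\,dtdxdv .
\end{align*}
For $n=0$ the same identities hold with $\phi\,dtd\xi$ on $\R\times\Gamma_-$ in place of $Q_n\,dtdxdv$. Applying the first identity once and the second $n$ times gives \eqref{duality} for $u_n$ and $\mu_n^z$. The claim follows by summation.

Formula \eqref{duality} implies $\|A-\tilde A\|_{\eta,T}\le\esssup_z\|\mu^z-\tilde\mu^z\|$. For the converse, let $(\psi_j)$ be a sequence that is dense in the unit ball of $C_c(\mathcal Z)$ for the uniform norm. By \eqref{duality} and the duality between $L^1$ and $L^\infty$,
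\[
\Big|\int\psi_j(t'+t,x,v)\,d(\mu^z-\tilde\mu^z)(t,x,v)\Big|\le\|A-\tilde A\|_{\eta,T}
\]
for all $j$ and a.e.\ $(t',z)$. The left side is continuous in $t'\ge0$, so for a.e.\ $z$ the inequality holds at $t'=0$. Taking the supremum over $j$, we conclude that
\begin{equation}\label{TV}
\|A-\tilde A\|_{\eta,T}=\esssup_z\|\mu^z-\tilde\mu^z\| .
\end{equation}

Now fix $z=(x_0,v_0)$ and consider the disjoint subsets of $\mathcal Z$
\[
Z_0=\{v=v_0\},\qquad Z_1=\{v\ne v_0,\ x-x_0-tv\in\R(v_0-v)\}.
\]
The measure $\mu_0^z$ is carried by $Z_0$, and $\mu_n^z(Z_0)=0$ for $n\ge1$. The exit datum $(t,x,v)$ of a path with $n$ collisions satisfies
\[
x-x_0-tv=\sum_{j=0}^{n-1}s_j(v_j-v_n).
\]
For $n=1$ this shows that $\mu_1^z$ is carried by $Z_1$, and that there $(s_0,v_1)$ is a continuous function of the exit datum. For $n\ge2$, fix $s_0,\dots,s_{n-1}$ and all directions except $v_{n-1}$. Since $s_{n-1}>0$, membership in $Z_1$ confines $v_{n-1}$ to a straight line, and a line meets $\Sd$ in at most two points. Hence $\mu_n^z(Z_1)=0$ by Fubini's theorem.

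The same holds for $\tilde\mu_n^z$. The three signed measures in the proposition are therefore mutually singular, and \eqref{TV} gives the stated formula. Finally, the exit time is at most $L$ when $n=0$ and less than $2L$ when $n=1$. Together with the injectivity of the exit map for $n=1$, $v_1\neq v_0$, this identifies the first two terms.\qed

\section{Proof of Proposition \ref{p:upper}}

Choose the origin and $r_0,R>0$ so that $B(0,r_0)\subset X\subset B(0,R-1)$, and write $B_R=B(0,R)$. Let $\rho_\delta=\delta^{-d}\rho(\cdot/\delta)$, where $\rho\in C_c^\infty(B(0,1))$ is nonnegative with integral one. We first treat the mollified function.

\begin{lemma}\label{l:smooth}
Let $f\in L^\infty(X)$, $\|Pf\|_\infty\le\ep$, $0<\delta\le\frac12$, $F=f*\rho_\delta$ and $\ell=\log(1/\delta)$. For $1<p<\infty$, $x\in B_R$ and $v\in\Sd$,
\begin{align}
\|DF\|_{L^p(B_R\times\Sd)}&\le C\ep,&\|DF(x,\cdot)\|_{L^p(\Sd)}&\le C\ep\ell,\label{sm1}\\
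|DF(x,v)|&\le C\ep\ell^2,&\int_{\{s:\,x+sv\in B_R\}}|DF(x+sv,v)|\,ds&\le C\ep\ell,\label{sm2}
\end{align}
where $C$ depends only on $d$, $R$, $p$ and $\rho$.
\end{lemma}

\begin{proof}
Since $PF(\cdot,v)=Pf(\cdot,v)*\rho_\delta$, we have
\begin{equation}\label{PF}
|\nabla_x^jPF(x,v)|\le C\ep\delta^{-j},\qquad j=0,1,2,
\end{equation}
for a.e.\ $v$, and then for all $v$ by continuity. We shall use only \eqref{PF} and the fact that $F\in C_c^\infty(B_R)$. Both properties pass to the restriction of $F$ to any affine two-dimensional plane.

It therefore suffices to treat $d=2$. Indeed, \eqref{sm2} concerns a single line, which lies in a plane. For \eqref{sm1}, the measure on $\Sd$ is a constant times the rotation invariant average of arc length on the circles $\Sd\cap\Pi$, where $\Pi$ is a two-dimensional subspace. One averages the $p$-th powers of the planar estimates over $\Pi$, and for the first estimate one also integrates over the translates of $\Pi$ that meet $B_R$.

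Let then $d=2$. For $\omega\in\mathbb S^1$, let $r_\omega(s)$ be the integral of $F$ over the line $x\cdot\omega=s$, and let
\[
G_\omega(s)=\frac1\pi\int_0^\infty\frac{r_\omega(s-t)-r_\omega(s+t)}t\,dt
\]
be its Hilbert transform. The Hilbert transform is bounded on $L^p(\R)$ and from $L^\infty$ to BMO [St, Chapters I and IV]. Since $|r_\omega|\le C\ep$ and $r_\omega$ is supported in $[-R,R]$,
\begin{equation}\label{G1}
\|G_\omega\|_{L^p(\R)}+\|G_\omega\|_{\rm BMO}\le C\ep .
\end{equation}
For $|s|\le3R$ the integrand above vanishes when $t>4R$, and by \eqref{PF} it is bounded by $C\ep\min(1/\delta,1/t)$. Arguing in the same way with $r_\omega'$, we get
\begin{equation}\label{G2}
|G_\omega(s)|+\delta|G_\omega'(s)|\le C\ep\ell,\qquad|s|\le3R .
\end{equation}

\emph{Proof of \eqref{sm1}.} On the circle, consider the operator
\[
\mathcal Hg(\omega)=\frac1{2\pi}\,{\rm p.v.}\!\int_{\mathbb S^1}\frac{g(v)}{v\cdot\omega}\,dv .
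\]
It multiplies $e^{in\theta}$ by $m_n=\frac1{2\pi}{\rm p.v.}\int_0^{2\pi}\frac{\cos n\theta}{\cos\theta}d\theta$. We have $m_0=0$, $m_1=1$ and $m_{n+1}+m_{n-1}=0$ for $n\ge1$, so $m_n={\rm sgn}(n)\sin(n\pi/2)$. Thus $\mathcal H$ is a linear combination of two rotations of the conjugation operator, and it is bounded on $L^p(\mathbb S^1)$ by M.~Riesz's theorem. Moreover $\mathcal H^2$ is the projection onto odd functions.

Let $y^*=y-2(y\cdot\omega)\omega$. Passing to polar coordinates in an absolutely convergent integral, we obtain
\[
G_\omega(x\cdot\omega)=-\frac1\pi\int_{y\cdot\omega>0}\frac{F(x+y)-F(x+y^*)}{y\cdot\omega}\,dy=-2\,\mathcal H[DF(x,\cdot)](\omega).
\]
This is the classical fan-beam identity of Hamaker, Smith, Solmon and Wagner [HSSW]. The even part of $DF(x,\cdot)$ is $\frac12PF(x,\cdot)$, so
\[
DF(x,\cdot)=\tfrac12PF(x,\cdot)-\tfrac12\mathcal H[\omega\mapsto G_\omega(x\cdot\omega)].
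\]
Consequently
\[
\|DF(x,\cdot)\|_{L^p(\mathbb S^1)}^p\le C\ep^p+C\int_{\mathbb S^1}|G_\omega(x\cdot\omega)|^pd\omega .
\]
The second estimate in \eqref{sm1} now follows from \eqref{G2}. The first follows from \eqref{G1}, because $\int_{B_R}|G_\omega(x\cdot\omega)|^pdx\le2R\|G_\omega\|_{L^p}^p$.

\emph{Proof of \eqref{sm2}.} Radon's inversion formula reads $F(x)=\frac1{4\pi}\int_{\mathbb S^1}G_\omega'(x\cdot\omega)d\omega$ [N, Chapter II]. Integrating it over the segment from $x$ to $x+2Rv$ gives
\begin{equation}\label{segment}
DF(x,v)=\frac1{4\pi}\int_{\mathbb S^1}\frac{G_\omega(x\cdot\omega+2R\,v\cdot\omega)-G_\omega(x\cdot\omega)}{v\cdot\omega}\,d\omega,\qquad x\in B_R .
\end{equation}
By \eqref{G2}, the directions with $|v\cdot\omega|\le\delta$ contribute at most $C\ep\ell$. For the others the numerator is at most $C\ep\ell$, and
\begin{equation}\label{angle}
\int_{|v\cdot\omega|>\delta}\frac{d\omega}{|v\cdot\omega|}\le C\ell .
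\end{equation}
This proves the pointwise estimate.

Next replace $x$ by $x+sv$ in \eqref{segment}, where $s$ runs over an interval of length at most $2R$. Both arguments of $G_\omega$ stay in an interval $I$ of length $4R|v\cdot\omega|$. If $\bar G$ is the mean of $G_\omega$ on $I$, the integral in $s$ of the modulus of the numerator is at most
\[
\frac2{|v\cdot\omega|}\int_I|G_\omega-\bar G|\le8R\|G_\omega\|_{\rm BMO}\le C\ep .
\]
Together with \eqref{angle}, this proves the last estimate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:upper}]
By Minkowski's inequality, $D$ is bounded from $L^p(B_R)$ to $L^p(B_R\times\Sd)$. Hence \eqref{Lp} follows from \eqref{sm1} on letting $\delta\to0$.

For the other estimates take $\delta=\ep^{2dp/\alpha}$ and $F=f*\rho_\delta$, so that $\ell=C\log(1/\ep)$. We must compare $Df$ with $DF$, allowing for the jump of $f$ at $\pa X$. Call $y$ \emph{good} if $B(y,\delta)$ is contained in $X$ or disjoint from $X$. Then $|f-F|\le C\delta^\alpha$ at good points, and $|f-F|\le2M$ everywhere.

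The points that are not good form a set of volume $O(\delta)$. By polar coordinates and H\"older's inequality,
\[
\int_{\Sd}|D(f-F)(x,v)|\,dv\le\int_{B_R}\frac{|f-F|(y)}{|x-y|^{d-1}}\,dy\le C\|f-F\|_{L^{2d}}\le C\delta^{\alpha/(2d)}=C\ep^p .
\]
Since $|D(f-F)|\le C$, we get $\|D(f-F)(x,\cdot)\|_{L^p}\le C\ep$. Now \eqref{fan} follows from \eqref{sm1}.

A single chord may stay close to $\pa X$ over a long distance, so we tilt it slightly. Put $\theta=\sqrt\delta$ and note that $\theta\le\theta^\alpha\le\ep$. Let $(x',v')\in\Gamma_-$, $\tau=\tau_+(x',v')$ and $y'=x'+\tau v'$. If $\tau\le2L\theta$, then $|Df(x'+sv',-v')|\le C\ep$ along the whole chord, which suffices. Otherwise write
\[
(1-\theta)y'=x'+\lambda\tau w,\qquad w\in\Sd,\quad\lambda>0 .
\]
Then $|\lambda-1|\tau\le L\theta$, so $\frac12\le\lambda\le\frac32$, and also $\lambda\tau\le L$. For $0<t<\tau$ the points $x'+tv'$ and $x'+\lambda tw$ lie in $X$ within distance $L\theta$ of each other. Hence
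\[
\Big|\int_0^sf(x'+tv')dt-\int_0^{\lambda s}f(x'+tw)dt\Big|\le C\theta^\alpha,\qquad0<s<\tau .
\]
By convexity, $X$ contains the ball $B((1-\theta)y',r_0\theta)$. Apply to this ball the homotheties with center $x'$. We find that $B(x'+tw,r_0\theta|t|/L)$ is contained in $X$ for $0<t\le\lambda\tau$. For $t<0$ it is disjoint from $X$, since otherwise $x'$ would lie between two points of $X$. So $x'+tw$ is good for every $t\le\lambda\tau$ with $|t|\ge L\theta/r_0$, and $f(x'+tw)=0$ for $t<0$. It follows that
\[
|Df(x'+sv',-v')-DF(x'+\lambda sw,-w)|\le C\theta^\alpha\le C\ep,\qquad0<s<\tau .
\]
The second estimate in \eqref{sm2} now gives \eqref{chord}. The first gives \eqref{point}, because every point of $X\times\Sd$ has the form $(x'+sv',-v')$.
\end{proof}

\section{Proof of Proposition \ref{p:lower}}

Write $x=(t,y)\in\R\times\R^{d-1}$ and $v=(v_1,v_\perp)$. A line with $|v_\perp|\le\frac12$ is a graph $y=at+b$ with $a,b\in\R^{d-1}$ and $|a|\le1$, and its length element is $dt/|v_1|\le2dt$. Fix an even $\Phi\in C_c^\infty((-1,1))$ with $0\le\Phi\le1$ and $\Phi=1$ on $[-\frac12,\frac12]$. Put
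\[
\varphi=-\Phi',\qquad\Psi(y)=\Phi(|y|),\qquad J(a,b)=\int_\R\varphi(t)\Psi(at+b)\,dt .
\]
We shall use van der Corput's lemma [St, Chapter VIII]: for a real polynomial $Q$ of degree two, a compact interval $I$ and $\zeta\in C^1(I)$,
\begin{equation}\label{vdc}
\Big|\int_I\zeta e^{iQ}ds\Big|\le C|Q''|^{-1/2}\big(\|\zeta\|_\infty+\|\zeta'\|_{L^1(I)}\big).
\end{equation}

\begin{lemma}\label{l:J}
Uniformly in $a,b\in\R^{d-1}$, one has $\sum_{l,j\in\Z}|J(2^la,2^jb)|\le C$.
\end{lemma}

\begin{proof}
As $\varphi$ is odd and $\Psi$ is even, $J(0,b)=J(a,0)=0$. The second derivatives of $J$ are bounded, so $|J(a,b)|\le C|a||b|$. The set $\{t:|at+b|\le1\}$ has length at most $2/|a|$. Hence $|J|+|\nabla_bJ|\le C/|a|$, and therefore $|J(a,b)|\le C\min(1,|b|)/|a|$. Finally $J(a,b)=0$ when $|b|\ge1+|a|$. These three facts give
\[
\sum_j|J(a,2^jb)|\le\begin{cases}C|a|,&|a|\le1,\\ C|a|^{-1}\log(1+|a|),&|a|\ge1.\end{cases}
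\]
Replace $a$ by $2^la$ and sum over $l$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lower} i]
Let $F_1(t,y)=\varphi(t)\sum_{j=0}^{N-1}\Psi(2^jy)$. The bounds on its norms are clear, and $DF_1(te_1,e_1)=N\Phi(t)$. If $|v_\perp|\le\frac12$, then $PF_1=|v_1|^{-1}\sum_{j<N}J(2^ja,2^jb)$, which is bounded by Lemma \ref{l:J}. If $|v_\perp|>\frac12$, the $j$-th term of $F_1$ has line integral $O(2^{-j})$.
\end{proof}

For part ii the model is the function $t^{-1}\log(1/|y|)$, with each factor cut off to $N$ dyadic scales. Its half-line integrals reach $N^2$, but only from a very small set of points. We repeat it periodically in $y$ and multiply it by a quadratic oscillation, which makes it almost invisible from directions not close to $\pm e_1$. Many rotated copies can then be added without increasing the X-ray transform.

\begin{lemma}\label{l:layer}
Let $N\ge2$ and $K=4^{dN}$. There are a complex $F\in C_c^\infty(B(0,2))$ with $\|F\|_{C^n}\le e^{C_nN}$ for all $n$, and a set $\mathcal C\subset B(0,1)$ of measure at least $c/K$, such that:
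\begin{itemize}
\item[a.] $|DF(x,e_1)|=N^2$ for $x\in\mathcal C$;
\item[b.] $|PF(x,v)|\le C$ for all $x$ if $|v_\perp|\le\frac12$;
\item[c.] $|DF(x,v)|\le C/K$ for all $x$ if $|v_\perp|\ge1/(4K)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\Lambda=K^8$ and
\begin{gather*}
U(t)=\sum_{l=0}^{N-1}2^l\varphi(2^lt),\qquad w_0(y)=\sum_{j=N}^{2N-1}\Psi(2^jy),\qquad w(y)=\sum_{m\in\Z^{d-1}}w_0(y-m),\\
\chi(y)=\Psi(y)e^{i\Lambda|y|^2},\qquad F(t,y)=U(t)\chi(y)w(\Lambda y).
\end{gather*}
The support and the $C^n$ norms of $F$ are as stated. We have $|U(t)|\le C/|t|$. The function $w_0\ge0$ is supported in $|y|<2^{-N}\le\frac14$, and its integral over any line of $\R^{d-1}$ is at most $4\cdot2^{-N}$.

\emph{a.} Let
\[
\mathcal C=\{(t,y):|t|\le2^{-N},\ |y|\le\tfrac12,\ {\rm dist}(\Lambda y,\Z^{d-1})\le4^{-N}\}.
\]
Its measure is at least $c\,2^{-N}4^{-(d-1)N}\ge c/K$. We have
\[
DF((t,y),e_1)=\chi(y)\,w(\Lambda y)\sum_{l=0}^{N-1}\Phi(2^lt),
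\]
and on $\mathcal C$ the three factors have moduli $1$, $N$ and $N$.

\emph{b.} Let the line be $y=at+b$. If $a=0$, the integral vanishes because $U$ is odd. Otherwise put $s=\Lambda|a|t$, $\omega=a/|a|$ and $\beta=\Lambda b$. Then
\[
|v_1|\,PF=\sum_{m\in\Z^{d-1}}\int V(s)\gamma(s)\,w_0(\beta-m+s\omega)\,ds,
\]
where
\[
V(s)=\frac1{\Lambda|a|}U\Big(\frac s{\Lambda|a|}\Big),\qquad\gamma(s)=\chi\Big(\frac{\beta+s\omega}\Lambda\Big).
\]
Here $|V(s)|\le C/|s|$ and $V(s)=0$ for $|s|\ge\Lambda$. Also $|\gamma|\le1$, and $|\gamma'|\le C$ because $|\nabla\chi|\le C\Lambda$.

Let $m_0$ be a lattice point nearest to $\beta$. Every other lattice point is at distance at least $\frac12$ from $\beta$, so the integrands with $m\ne m_0$ vanish for $|s|\le\frac14$. On each unit interval in $s$, at most $C$ of them are nonzero. Their total contribution is therefore at most
\[
C2^{-N}\sum_{n=1}^{\Lambda}\frac1n\le CN2^{-N}\le C .
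\]
In the term $m=m_0$, replacing $\gamma(s)$ by $\gamma(0)$ causes an error of at most $C2^{-N}$, since $|V(s)||\gamma(s)-\gamma(0)|\le C$. What remains is
\[
\gamma(0)\int U(t)\,w_0(\Lambda at+\beta-m_0)\,dt=\gamma(0)\sum_{l=0}^{N-1}\sum_{j=N}^{2N-1}J\big(2^{j-l}\Lambda a,\,2^j(\beta-m_0)\big).
\]
The pairs $(j-l,j)$ are distinct, so this is bounded by Lemma \ref{l:J}.

\emph{c.} Expand $w(y)=\sum_n\hat w_ne^{2\pi in\cdot y}$. Then $\sum_n|\hat w_n|\le C\|w\|_{C^d}\le CK$. Along the ray $(t,y)+sv$, $s\ge0$, each Fourier mode gives an integral of the form \eqref{vdc} with
\[
Q''=2\Lambda|v_\perp|^2,\qquad\zeta(s)=U(t+sv_1)\Psi(y+sv_\perp).
\]
The amplitude $\zeta$ is supported in an interval of length at most $4$, and $\|\zeta\|_{C^1}\le C4^N\le CK$. Hence
\[
|DF(x,v)|\le\frac{CK^2}{\Lambda^{1/2}|v_\perp|}\le\frac CK .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lower} ii]
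For $1\le j\le K$, let $R_j$ be the rotation by the angle $j/K$ in the plane of the first two coordinates. For points $z_j\in B(0,2)$ to be chosen, put
\[
\mathbf F(x)=\sum_{j=1}^KF(R_j^{-1}(x-z_j)).
\]
Then $\mathbf F\in C_c^\infty(B(0,4))$ and $\|\mathbf F\|_{C^n}\le e^{C_nN}$, with larger constants $C_n$.

The lines $\R R_je_1$ make angles of at least $1/K$ with one another. So for each $v$ there is at most one $j$ with $|(R_j^{-1}v)_\perp|<1/(4K)$. Using Lemma \ref{l:layer}~b for that index and Lemma \ref{l:layer}~c for all the others, we get $\|P\mathbf F\|_\infty\le C$. In the same way, parts a and c give
\[
|D\mathbf F(x,R_je_1)|\ge N^2-C\qquad\text{for }x\in z_j+R_j\mathcal C .
\]

We choose the $z_j$ by the standard device of random translations. Take them independent and uniformly distributed in $B(0,2)$. A given $x\in B(0,1)$ lies in $z_j+R_j\mathcal C$ with probability $|\mathcal C|/|B(0,2)|\ge c/K$. It therefore lies in the union of these sets with probability at least $1-e^{-c}$. For some choice of the $z_j$, the union covers at least this fraction of $B(0,1)$. Then
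\[
\int_{B(0,1)}\max_v|D\mathbf F(x,v)|\,dx\ge cN^2
\]
for large $N$. Either the real or the imaginary part of $\mathbf F$ satisfies the same inequality with $c/2$, and we take it as $F_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lower} iii]
We use an iteration of the kind familiar from convex integration. Let $N\ge2$ and define smooth functions on $\R^{d-1}$ by
\[
g_0=0,\qquad g_{n+1}=g_n+\frac{\vartheta_n}N,\qquad\vartheta_n(y)=(1-g_n(y)^2)\Psi(y)\cos(\Lambda_n|y|^2).
\]
Since $r+\frac12(1-r^2)\le1$ for $0\le r\le1$, we have $|g_n|\le1$ and $|\vartheta_n|\le1$. Let $p_n(r)$ be the supremum of $|P(\varphi\otimes\vartheta_n)|$ over all lines with $|v_\perp|=r$. Then $p_n\le C$.

We choose the frequencies $\Lambda_n$ and numbers $1=r_0>r_1>\dots>0$ inductively. Given $g_n$ and $r_n$, take $\Lambda_n$ so large that $p_n(r)\le2^{-n}$ for $r\ge r_n$ and
\begin{equation}\label{energy}
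\|g_{n+1}\|_{L^2}^2\ge\|g_n\|_{L^2}^2+\frac1{2N^2}\int(1-g_n^2)^2\Psi^2dy-2^{-n}.
\end{equation}
The first requirement can be met by \eqref{vdc}. The second can be met because $\cos(\Lambda|y|^2)$ and its square tend weakly to $0$ and $\frac12$ as $\Lambda\to\infty$. Next, $\int\varphi=0$ implies $p_n(r)\le Cr\|\nabla\vartheta_n\|_\infty$ for $r\le\frac12$. So we can choose $r_{n+1}<r_n$ with $p_n(r)\le2^{-n}$ for $r\le r_{n+1}$.

The intervals $(r_{n+1},r_n)$ are disjoint, so $\sum_np_n(r)\le C$ for every $r$. Hence $\|P(N\varphi\otimes g_n)\|_\infty\le C$ for all $n$. The $g_n$ are bounded in $L^2$, so \eqref{energy} forces $\int(1-g_n^2)^2\Psi^2dy\to0$. For large $n$, the mean of $|g_n|$ over $\{|y|\le\frac12\}$ is therefore at least $\frac12$. For such an $n$ take $F_3=N\varphi\otimes g_n$. The conclusion follows from $DF_3((t,y),e_1)=N\Phi(t)g_n(y)$.
\end{proof}

\section{Proof of Theorems \ref{t:two}, \ref{t:main}, \ref{t:sigma}}

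\begin{proof}[Proof of Theorem \ref{t:two}]
The first inequality is contained in Proposition \ref{p:dec}. For the second we express all the weights through $E$ and $h$; this reflects the gauge invariance found in [ST]. Let
\[
g(x,v',v)=\frac{h(x,v',v)}{E(x,v)}=e^{a_-(x,v)-a_-(x,v')}k(x,v',v).
\]
Then $\int g\,dv\le M_1:=Me^{ML}$, and likewise for $\tilde g$. Moreover
\[
|g-\tilde g|\le e^{ML}|h-\tilde h|+e^{2ML}\tilde k\,|E-\tilde E|(x,v),
\]
so that $\|g-\tilde g\|_\ch\le C\Delta$.

On a path with $n\ge1$ collisions, the integral of $\sigma$ over the $j$-th flight is $a_-(x_1,v_0)$ for $j=0$, $a_-(x_{j+1},v_j)-a_-(x_j,v_j)$ for $0<j<n$, and $a_+(x_n,v_n)$ for $j=n$. With $g_j=g(x_j,v_{j-1},v_j)$ this gives $W_n=E(x_n,v_n)g_1\cdots g_n$. Hence
\[
|W_n-\tilde W_n|\le|E-\tilde E|(x_n,v_n)\,g_1\cdots g_n+\sum_{j=1}^n\tilde g_1\cdots\tilde g_{j-1}\,|g_j-\tilde g_j|\,g_{j+1}\cdots g_n .
\]
The bounds $|E-\tilde E|\le\Delta$ and $[g-\tilde g]_z\le C\Delta$ fail only on a null set of chords. For a.e.\ $z$, almost every path avoids these chords. Indeed, $d\xi(z)ds_0=dx_1dv_0$ by \eqref{santalo}, and $x_j$ is a translate of $x_1$ once the other variables are fixed.

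Now integrate over the paths of duration less than $T$, starting from the last collision. In the $j$-th summand, the collisions after the $j$-th give at most $(M_1T)^{n-j}/(n-j)!$. The integral in $(s_{j-1},v_j)$ gives at most $C\Delta$, and the earlier collisions give at most $(M_1T)^{j-1}/(j-1)!$. Summing over $j$ and $n$, and including $n=0$, we obtain
\[
\sum_{n\ge0}\|\mu_n^z-\tilde\mu_n^z\|\le\Delta e^{M_1T}+C\Delta e^{2M_1T}
\]
for a.e.\ $z$. Proposition \ref{p:dec} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
On $\mathcal M(Y,q)$ the functions $\sigma$ and $\sigma_p$ are uniformly bounded. If $Y$ is regular, there are $\alpha\in(0,1)$ and $n\ge1$ with continuous embeddings $C^n(\bar X)\subset Y\subset C^\alpha(\bar X)$.

\emph{Upper bounds.} Those by a constant are trivial. Let $\|A-\tilde A\|_{\eta,T}\le\ep$ and $f=\sigma-\tilde\sigma$. Theorem \ref{t:two} gives
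\[
\|Pf\|_\infty\le C\ep,\qquad\|h-\tilde h\|_\ch\le\ep .
\]
From the identity $k-\tilde k=e^{\cB\sigma}(h-\tilde h)+(e^{\cB f}-1)\tilde k$ we get
\begin{equation}\label{reduce}
|k-\tilde k|\le C|h-\tilde h|+C\tilde k(x,v',v)\big(|Df(x,-v')|+|Df(x,v)|\big).
\end{equation}
If $Y$ is regular, \eqref{point} and \eqref{reduce} give $\|k-\tilde k\|_\ch\le C\ep\log^2(1/\ep)$. By \eqref{norms} the same bound holds for $\|k-\tilde k\|_1$.

If $q>1$, we may decrease $q$, changing $M$ by a constant factor, and assume $q<\infty$. With $p=q/(q-1)$, H\"older's inequality gives
\[
\int_{\Sd}|k-\tilde k|\,dv\le C\int_{\Sd}|h-\tilde h|\,dv+C|Df(x,-v')|+C\|Df(x,\cdot)\|_{L^p(\Sd)} .
\]
Integrating over $X\times\Sd$ and using \eqref{Lp}, we find $\|k-\tilde k\|_1\le C\ep$ for every $Y$. Integrating over a chord and using \eqref{fan} and \eqref{chord}, we find $\|k-\tilde k\|_\ch\le C\ep\log(1/\ep)$ for regular $Y$.

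In the situation of Remark \ref{r:recip}, both $\int\tilde k\,dv$ and $\int\tilde k\,dv'$ are at most $M$. Then \eqref{reduce} and \eqref{Lp} give $\|k-\tilde k\|_1\le C\ep+C\|Df\|_{L^1(X\times\Sd)}\le C\ep$.

\emph{Lower bounds.} Let $\sigma_0>0$ be the constant function with $\|\sigma_0\|_Y=M/2$. By Theorem \ref{t:two}, the pairs $(\sigma_0,c\ep)$ and $(\sigma_0,0)$ show that $\Omega_1(\ep)\ge c\ep$ in all cases.

For the remaining bounds we assume $B(0,4)\subset X$. In general one composes the functions of Proposition \ref{p:lower} with a fixed similarity, which changes only the constants. Let $F$ be one of those functions, with $N$ chosen so that
\begin{equation}\label{size}
\ep\|F\|_Y\le1 .
\end{equation}
If $Y$ is regular and $F$ is $F_1$ or $F_2$, we can take $N\ge c\log(1/\ep)$. If $Y=L^\infty$ and $F$ is $F_1$ or $F_3$, we can take $N\ge c/\ep$.

Let $\varrho(x,v)$ be smooth and positive on $\bar X\times\Sd$ with $\int\varrho(x,v)dv=1$. For a small constant $c_0>0$, put $f=c_0\ep F$ and
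\[
\tilde\sigma=\sigma_0,\qquad\tilde k(x,v',v)=c_0\varrho(x,v),\qquad\sigma=\sigma_0+f,\qquad k=e^{\cB f}\tilde k .
\]
By \eqref{size}, if $c_0$ is small then $\sigma\ge\sigma_0/2$, $\|\sigma\|_Y\le M$ and $|\cB f|\le1$. Both pairs then belong to $\mathcal M(Y,1)$ and have total scattering rate at most $\sigma_0/2$. If $\varrho$ is constant, they also belong to $\mathcal M(Y,q)$. By construction $h=\tilde h$, so Theorem \ref{t:two} gives
\[
\|A-\tilde A\|_{\eta,T}\le C\|Pf\|_\infty\le\ep
\]
for small $c_0$. None of these conditions on $c_0$ depends on $\varrho$ or $\ep$, and we now fix $c_0$. Observe that
\begin{equation}\label{lowerk}
k-\tilde k\ge\tilde k\,\cB f,\qquad\Big|\int_{\Sd}Df(x,v)dv\Big|=\frac12\Big|\int_{\Sd}Pf(x,v)dv\Big|\le C\ep .
\end{equation}

First take $F=F_1$ and $\varrho$ constant. For $|t|\le\frac12$, \eqref{lowerk} gives
\[
\int_{\Sd}(k-\tilde k)(te_1,-e_1,v)\,dv\ge c_0Df(te_1,e_1)-C\ep=(c_0^2N-C)\ep .
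\]
Since $k-\tilde k$ is continuous, one chord suffices to bound $\|k-\tilde k\|_\ch$ from below. Thus $\Omega_\ch(\ep)\ge c\ep N$ for small $\ep$. This gives the lower bounds for $\Omega_\ch$ in the second and third rows of the table.

Next let $q=1$, take $F=F_2$ or $F=F_3$, and let
\[
\varrho(x,v)=e^{\lambda Df(x,v)}\Big/\int_{\Sd}e^{\lambda Df(x,v'')}dv'' .
\]
Integrating \eqref{lowerk} in all variables, we obtain
\[
\Omega_1(\ep)\ge c_0|\Sd|\int_X\int_{\Sd}\varrho\,Df\,dvdx-C\ep .
\]
As $\lambda\to+\infty$, the inner integral converges boundedly to $\max_vDf(x,v)$. Since $Df(x,v)+Df(x,-v)=Pf(x,v)$, this maximum is at least $\max_v|Df(x,v)|-C\ep$. Therefore
\[
\Omega_1(\ep)\ge c\ep\int_{B(0,1)}\max_v|DF(x,v)|\,dx-C\ep .
\]
For regular $Y$ and $F=F_2$, the right side is at least $c\ep\log^2(1/\ep)$ when $\ep$ is small. For $Y=L^\infty$ and $F=F_3$, it is at least $c$. By \eqref{norms} the same lower bounds hold for $\Omega_\ch$. This completes the table.
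\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sigma}]
Take a real nonzero $\zeta\in C_c^\infty(X\setminus\{0\})$, and let $g_\lambda=\zeta(x)\cos(\lambda|x|^2)$ with $\lambda$ large. By \eqref{vdc}, $\|Pg_\lambda\|_\infty\le C\lambda^{-1/2}$. For every real $r$ we have $\|g_\lambda\|_{H^r(\R^d)}\le C_r\lambda^r$. For integers $r\ge0$ this follows by differentiation. For negative integers it follows by integration by parts, since the phase has no critical point on the support of $\zeta$. Interpolation gives the other values.

As $H^s(X)$ is the space of restrictions of elements of $H^s(\R^d)$ and $g_\lambda$ is supported in $X$,
\[
c\le\|g_\lambda\|_{L^2}^2\le C\|g_\lambda\|_{H^s(X)}\|g_\lambda\|_{H^{-s}(\R^d)} .
\]
Hence $\|g_\lambda\|_{H^s(X)}\ge c\lambda^s$. Let $\tilde\sigma=\sigma_0$ be as above and $\sigma=\sigma_0+c_0\lambda^{-m}g_\lambda$. For small $c_0$, both $(\sigma,0)$ and $(\tilde\sigma,0)$ lie in $\mathcal M(H^m,1)$, and Proposition \ref{p:dec} gives
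\[
\|A-\tilde A\|_{\eta,T}=\|E-\tilde E\|_\infty\le\lambda^{-m-1/2}.
\]
On the other hand $\|\sigma-\tilde\sigma\|_{H^s(X)}\ge c\lambda^{s-m}$. It remains to take $\lambda=\ep^{-2/(2m+1)}$.
\end{proof}

\section*{References}
\begin{itemize}
\item[{[B1]}] G. Bal, {\it Inverse transport theory and applications}, Inverse Problems {\bf 25}, 053001 (2009).

\item[{[B2]}] G. Bal, {\it Instability estimates for kinetic inverse problems}, 2026 preprint, arXiv:2612.36137.

\item[{[BJ1]}] G. Bal and A. Jollivet, {\it Stability estimates in stationary inverse transport}, Inverse Probl. Imaging {\bf 2}, 427--454 (2008).

\item[{[BJ2]}] G. Bal and A. Jollivet, {\it Stability for time-dependent inverse transport}, SIAM J. Math. Anal. {\bf 42}, 679--700 (2010). Statements are numbered as in arXiv:0809.0906.

\item[{[BJ3]}] G. Bal and A. Jollivet, {\it Generalized stability estimates in inverse transport theory}, Inverse Probl. Imaging {\bf 12}, 59--90 (2018).

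\item[{[CS1]}] M. Choulli and P. Stefanov, {\it Inverse scattering and inverse boundary value problems for the linear Boltzmann equation}, Comm. Partial Differential Equations {\bf 21}, 763--785 (1996).

\item[{[CS2]}] M. Choulli and P. Stefanov, {\it An inverse boundary value problem for the stationary transport equation}, Osaka J. Math. {\bf 36}, 87--104 (1999).

\item[{[CMR]}] R. Cipolatti, C. M. Motta and N. C. Roberty, {\it Stability estimates for an inverse problem for the linear Boltzmann equation}, Rev. Mat. Complut. {\bf 19}, 113--132 (2006).

\item[{[DL]}] R. Dautray and J.-L. Lions, {\it Mathematical Analysis and Numerical Methods for Science and Technology}, Vol. 6, Springer, Berlin, 1993.

\item[{[DFRV]}] E. Dematt\`e, A. Felisi, A. R\"uland and J. J. L. Vel\'azquez, {\it Instability estimates for the recovery of absorption in the diffusive regime of radiative transfer}, 2026 preprint, arXiv:2605.20899.

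\item[{[HSSW]}] C. Hamaker, K. T. Smith, D. C. Solmon and S. L. Wagner, {\it The divergent beam X-ray transform}, Rocky Mountain J. Math. {\bf 10}, 253--283 (1980).

\item[{[MY]}] M. Machida and M. Yamamoto, {\it Global Lipschitz stability in determining coefficients of the radiative transport equation}, Inverse Problems {\bf 30}, 035010 (2014).

\item[{[MST]}] S. McDowall, P. Stefanov and A. Tamasan, {\it Stability of the gauge equivalent classes in inverse stationary transport}, Inverse Problems {\bf 26}, 025006 (2010); arXiv:0905.0626.

\item[{[N]}] F. Natterer, {\it The Mathematics of Computerized Tomography}, Teubner, Stuttgart, 1986.

\item[{[ST]}] P. Stefanov and A. Tamasan, {\it Uniqueness and non-uniqueness in inverse radiative transfer}, Proc. Amer. Math. Soc. {\bf 137}, 2335--2344 (2009).

\item[{[St]}] E. M. Stein, {\it Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

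\item[{[W]}] J.-N. Wang, {\it Stability estimates of an inverse problem for the stationary transport equation}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 70}, 473--495 (1999).
\end{itemize}
\end{document}
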